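\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\dist}{{\rm dist}}
\title{\bf String representation of dual Abelian-Higgs--type theories with the $\Theta$-term and summation over their world sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\centerline{\bf Abstract}
\vspace{3mm}
\noindent
The London limit of the dual Abelian-Higgs--type theory with the $\Theta$-term is studied on a lattice, for any simple group and any weight of the quark. An exact string representation is obtained, and the sum over all open and closed world sheets is rigorously bounded from both sides. The string tension is proved to be $\Theta$-independent at all couplings. For a large condensate, it is shown to grow as the logarithm of the penetration depth, with a coefficient fixed by the cheapest splitting of the flux into weights. Closed strings strictly lower this coefficient, by a fraction exponentially small in the condensate. For $SU(N)$ the bounds are uniform in $N$, and give Casimir scaling of all $k$-strings with that accuracy. If the magnetic coupling is instead scaled according to 't~Hooft, the regularized theory is found not to confine at large $N$.

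\section{Introduction. The model.}

In the method of Abelian projections~\cite{th}, confinement is attributed to a monopole condensate, which squeezes the electric flux of quarks into strings. The condensate is described by a dual Abelian Higgs model with one Higgs field per positive root~\cite{maedan}. In the London limit, such models can be rewritten as sums over world sheets. This was done for $U(1)$ in refs.~\cite{pwz}, and with the $\Theta$-term for $SU(2)$ and $SU(3)$ in refs.~\cite{theta}. Our starting point is the $SU(N)$ representation of Antonov~\cite{A}. It gives the critical values $\Theta\in N\pi\mathbb Z$, at which the Aharonov-Bohm interaction of quarks with strings vanishes, and the tension
\begin{equation}\label{old}
\sigma=2\pi(N-1)\eta^2\ln(m_H/m).
\end{equation}
Here $\eta$ is the Higgs v.e.v., and $m_H$, $m$ are the Higgs and vector boson masses.

In ref.~\cite{A} the sum over world sheets remains formal, and eq.~(\ref{old}) is read off the action of a single sheet. Antonov, Del Debbio and Ebert~\cite{ade} extended it to $k$-strings and modelled the closed strings by a dilute plasma. Classical flux tubes for other representations were studied at the Bogomol'nyi point by Koma~\cite{koma}. Quantum vortices have been constructed rigorously in lattice Higgs models~\cite{fm}, but we know of no controlled calculation of the tension in the London limit. The difficulty is that the range $1/m$ of the interaction diverges there, so that closed strings on arbitrarily many scales can screen the open one.

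In this paper the sum is defined and estimated without such approximations. The main result is eq.~(\ref{main}), which bounds the full quantum tension from both sides for every simple group, every weight and every $\Theta$.

Let $G$ be a simple group of rank $r$, with long roots normalized by $|\alpha|^2=2$. Its weight lattice $\Lambda\subset\mathbb R^r$ satisfies $|\nu|^2\ge1/2$ for $\nu\ne0$. Monopole charges are the coroots $\alpha^\vee$, and we take the Higgs phases to be
$$\theta_\alpha=\alpha^\vee\cdot\theta,\qquad \theta\in\mathbb R^r/2\pi\Lambda .$$
For $SU(3)$ this is the usual constraint on the three phases. For $N\ge4$, the single constraint written in ref.~\cite{A} leaves more phases than the $N-1$ gauge fields can absorb. Our choice imposes all the linear relations among the roots, as is done for the gauge fields in ref.~\cite{koma} and for the world sheets in ref.~\cite{ade}. By Weyl symmetry, the Higgs kinetic term is $\eta^2\sum_{\alpha>0}(\alpha^\vee\cdot w)^2=\frac\beta2|w|^2$, where $w=A-d\theta$ and $A$ is the dual potential. For $SU(N)$, $\beta=2N\eta^2$.

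The ultraviolet cutoff $1/m_H$ is realized as the spacing of the lattice $\mathbb Z_T\times[-L,L]^3$ and is set to unity. Fields are $\mathbb R^r$-valued lattice forms vanishing on the spatial boundary. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for their scalar product and norm, $d$ for the exterior derivative, and $d^*$ for its adjoint. The partition function in the presence of a quark of weight $\mu\in\Lambda\setminus\{0\}$ and its antiquark is
\begin{equation}\label{Z}
{\cal Z}=\int{\cal D}A\,{\cal D}\theta\,\exp\Big\{-\frac{\|dA-2\pi\mu s\|^2}{g_m^2}-\sum_{\rm links}U(A-d\theta)-\frac{i\Theta}{\pi}\,\mu\cdot(j,A)\Big\},
\end{equation}
$$\e^{-U(w)}=\sum_{n\in\Lambda}\e^{-\frac\beta2|w+2\pi n|^2}\Big/\sum_{n\in\Lambda}\e^{-2\pi^2\beta|n|^2}.$$
It is taken in the Coulomb gauge and normalized to unity at $\mu=0$. The mass of the vector boson is given by $m^2=\beta g_m^2/2$, and the electric coupling is $g=4\pi/g_m$. In the notation of ref.~\cite{A}, $A=g_m{\bf B}/\sqrt2$ and $\mu=\sqrt2\,{\bf m}_\alpha$.

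The Dirac sheet $s$ equals 1 on the $(23)$-plaquettes with a fixed transverse position $(x_2,x_3)$, with $1\le x_1\le R$, and with any $x_0$. Thus $J=ds$ is dual to the two static world lines. The last term in eq.~(\ref{Z}) is the $\Theta$-term, written as in ref.~\cite{A} as the coupling of the magnetic charge induced by the Witten effect~\cite{witten}. In it, $j$ is the unit current along two oppositely oriented time-like lines adjacent to the world lines. We write $j=d^*b$ with an integer 2-form $b$.

The static potential is $V_\Theta(R)=-\lim_{T\to\infty}T^{-1}\ln{\cal Z}$. The tension $\sigma_\mu$ stands for any limit point of $V_\Theta(R)/R$ as first $L\to\infty$ and then $R\to\infty$. Below, $c$ and $C$ are positive absolute constants whose values may change from line to line.

\section{String representation.}

We first need a geometric fact. Call two plaquettes adjacent if they are faces of one cube. Measure distances between the centres of cells in the sup-norm, and let $|q|$ be the number of plaquettes in the support of a 2-form $q$. If $q$ is $\Lambda$-valued, closed and connected, then $q=dn_q$ for a $\Lambda$-valued $n_q$ such that
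\begin{equation}\label{fill}
\sum_{\rm links}|n_q|\le C|q|\,\|q\|^2,\qquad n_q=0\ \mbox{ at distances greater than $|q|$ from $q$}.
\end{equation}
Indeed, $q$ is dual to a closed surface. Sweep this surface along the three spatial axes in turn, towards a corner of its spatial bounding box. It ends on a time-like line, which carries no 2-chains, so it bounds the swept volume. Each plaquette sweeps at most $3|q|$ cubes, and $\sum|q(p)|\le\sqrt2\|q\|^2$. The same argument shows that closed $\Lambda$-valued 1-forms are exact.

Now introduce $u=A-d\theta+2\pi n$ and $S=\mu s+dn$. By the above, the integration over $A,\theta$ and the summation over $n$ are equivalent to the integration over all real $u$ and the summation over all $\Lambda$-valued $S$ with $dS=\mu J$. The Jacobian is constant. The action becomes
$$\frac{\|du-2\pi S\|^2+m^2\|u\|^2}{g_m^2}+\frac{i\Theta}{\pi}\,\mu\cdot(j,u)-2i\Theta\,\mu\cdot(b,S-\mu s).$$
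Let $D=(dd^*+d^*d+m^2)^{-1}$. The real part of the action is minimal at $u=2\pi Dd^*S$, where it equals
\begin{equation}\label{Q}
Q(S)=2\pi^2\beta\,\big(S,(dd^*+m^2)^{-1}S\big)=2\pi^2\beta(S,DS)+\frac{g^2}{4}(dS,D\,dS).
\end{equation}
The second form follows from $m^2(dd^*+m^2)^{-1}=(d^*d+m^2)D$. Since $d^*j=0$, the Gaussian integration over $u$ gives
\begin{align}
{\cal Z}={}&\exp\Big\{-\frac{|\mu|^2}{4}\Big[g^2(J,DJ)+\Big(\frac{\Theta g_m}{\pi}\Big)^2(j,Dj)\Big]\Big\}\nonumber\\
&\times\frac{\sum_{dS=\mu J}\exp\big\{-2\pi^2\beta(S,DS)+2i\Theta\,\mu\cdot\big[(b,S-\mu s)-(dDj,S)\big]\big\}}{\sum_{dS=0}\exp\{-2\pi^2\beta(S,DS)\}}.\label{string}
\end{align}
The derivation holds for any integer $s$ and $b$, that is, for arbitrary contours. For $SU(N)$, eq.~(\ref{string}) contains the same interactions as the representation of ref.~\cite{A}, with $\Sigma^\alpha$ dual to $\alpha\cdot S$. The formal measure has been replaced by an absolutely convergent sum.

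The term with $b$ is the Aharonov-Bohm interaction. A closed string of flux $\nu$ acquires the phase $\e^{2i\Theta\mu\cdot\nu}$ per unit of its linking number with the dyon. All these phases are trivial if and only if $\Theta\mu/\pi$ belongs to the coroot lattice. For the $k$-th fundamental weight $\omega_k$ of $SU(N)$ this means $\Theta\in\pi N\mathbb Z/\gcd(N,k)$, which at $k=1$ is the condition of ref.~\cite{A}.

Let us show that these phases cannot change the tension. In the Coulomb gauge, the time component of $A$ can be integrated out separately between each pair of neighbouring time slices. Then ${\cal Z}\propto{\rm Tr}\,{\cal T}_\Theta^T$, with ${\cal T}_\Theta={\cal P}^{1/2}{\cal K}_\Theta{\cal P}^{1/2}$. Here ${\cal P}(A,\theta)>0$ is the Boltzmann factor of one slice. It does not contain $\Theta$ and has Gaussian decay in the transverse field $A$. The operator ${\cal K}_\Theta$ is the convolution with $\e^{-\|A\|^2/g_m^2}$, times a convolution in $\theta$. By Poisson summation, the latter has the Fourier coefficients
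$$k_\Theta(p)=\exp\Big\{-\frac{\|p\|^2}{2\beta}-\frac{g_m^2}{4}\big(p+\rho,G_3(p+\rho)\big)\Big\},\qquad \rho=\frac{\Theta}{\pi}\,\mu\,(\delta_x-\delta_{x'}),$$
up to a common factor. The function $p$ takes values in the coroot lattice, $G_3$ is the 3D Dirichlet Green function, and $x,x'$ are the positions of the lines of $j$. Hence ${\cal T}_\Theta$ is positive and of trace class. It follows that ${\cal Z}>0$, and that $V_\Theta$ exists and is determined by the largest eigenvalue of ${\cal T}_\Theta$.

Take the real leading eigenfunction $\psi$ of ${\cal T}_0$ as a trial state. Since ${\cal P}^{1/2}\psi$ is real, the modes $p$ and $-p$ enter $(\psi,{\cal T}_\Theta\psi)$ with equal nonnegative weights. Moreover,
$$k_\Theta(p)+k_\Theta(-p)\ge2k_0(p)\,\e^{-g_m^2(\rho,G_3\rho)/4}.$$
Therefore $V_\Theta\le V_0+g_m^2(\rho,G_3\rho)/4$. On the other hand, $V_\Theta\ge V_0$, because $\Theta$ enters eq.~(\ref{Z}) only through a phase. Using $0\le G_3(x,x')$ and $G_3(x,x)<0.26$, we get
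\begin{equation}\label{theta}
0\le V_\Theta(R)-V_0(R)\le\frac{|\mu|^2}{7}\Big(\frac{\Theta g_m}{\pi}\Big)^2
\end{equation}
for all $R$, $L$, $\beta$ and $g_m$. The tension is thus exactly independent of $\Theta$, and from now on we set $\Theta=0$.

\section{Summation over world sheets.}

For a lattice ${\cal L}$ and a positive-definite quadratic form $Q$, put
$$f(x)=\sum_{v\in{\cal L}}\e^{-Q(x+v)}\Big/\sum_{v\in{\cal L}}\e^{-Q(v)}.$$
Poisson summation shows that $f\le1$. We shall use three inequalities of Regev and Stephens-Davidowitz~\cite{rsd}:
\begin{itemize}
\item[(a)] $f(x)$ does not decrease if ${\cal L}$ is replaced by a lattice containing it;
\item[(b)] $f(x)$ does not decrease if $Q$ is replaced by a smaller positive-definite form;
\item[(c)] the Hessian of $-\ln f$ at any point is at most its Hessian at the origin.
\end{itemize}
They extend to lattices of lower rank by sending some basis vectors to infinity. Both $\e^{-U}$ and ${\cal Z}$ are functions of this type. For ${\cal Z}$, the lattice consists of the closed $\Lambda$-valued 2-forms, $x=\mu s$, and $Q$ is given by eq.~(\ref{Q}).

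The dependence on the weight will enter through
\begin{equation}\label{tau}
\tau(\mu)=\min\Big\{\sum_i|\nu_i|^2:\ \nu_i\in\Lambda,\ \sum_i\nu_i=\mu\Big\}.
\end{equation}
This function is subadditive, and $\tau(\nu)\le|\nu|^2$. Expanding $\nu$ in a basis shows that also $\tau(\nu)\le K|\nu|$ for some $K=K(\Lambda)\ge1$. A similar minimization is known in the theory of dislocations~\cite{glp}.

\subsection{Upper bound on the tension.}

By Weyl symmetry, the Hessian of $U$ at the origin is a multiple $\beta'$ of the unit matrix, and $\beta'>0$ by Poisson summation. Let us apply (a) to the sublattice generated by one long root and expand to second order along that root. For $\beta\ge1$ this gives
\begin{equation}\label{bp}
\beta'\le\beta-8\pi^2\beta^2\,\frac{\sum_kk^2\e^{-4\pi^2\beta k^2}}{\sum_k\e^{-4\pi^2\beta k^2}}\le\beta\big(1-\e^{-4\pi^2\beta}\big).
\end{equation}
The use of the Villain integers to obtain corrections of this size goes back to ref.~\cite{gs}.

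Shift $A$ in eq.~(\ref{Z}) by a fixed form $\chi$, whose pure-gauge part is absorbed into $\theta$. The vacuum measure is even in $(A,\theta)$, so Jensen's inequality yields
$$-\ln{\cal Z}\le\frac{\|d\chi-2\pi\mu s\|^2}{g_m^2}+\frac12\sum_{\rm links}\big\langle U(w+\chi)+U(w-\chi)-2U(w)\big\rangle .$$
By (c) and the periodicity of $U$, the last term is at most $\frac{\beta'}2\|\chi+2\pi n\|^2$ for any $\Lambda$-valued $n$. Minimizing over $\chi$, we find that $-\ln{\cal Z}\le Q'(S)$ for every $S$ with $dS=\mu J$. Here $Q'$ is the form~(\ref{Q}) with $\beta'$ and $m'=m\sqrt{\beta'/\beta}$ in place of $\beta$ and $m$.

Choose $S=\sum_i\nu_is_i$, where the $\nu_i$ realize the minimum~(\ref{tau}). Each $s_i$ is a static sheet with $ds_i=J$, which runs along $x_1$ at a transverse position $y_i$ and is joined to the quarks at its ends. The end effects are bounded in $R$, so that
$$\sigma_\mu\le2\pi^2\beta'\sum_{i,i'}\nu_i\cdot\nu_{i'}\,G_2(y_i-y_{i'}),$$
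where $G_2$ is the 2D lattice propagator of mass $m'$. We now move the $y_i$ far apart. For $m\le1$ we have $G_2(0)\le\frac1{2\pi}\ln\frac1{m'}+C$, and $\beta'\ln(\beta/\beta')\le\beta$. Together with eq.~(\ref{bp}), this gives
\begin{equation}\label{upper}
\sigma_\mu\le\pi\beta\,\tau(\mu)\Big[\big(1-\e^{-4\pi^2\beta}\big)\ln\frac1m+C\Big].
\end{equation}

\subsection{Lower bound on the tension.}

The argument combines the Gaussian representation of a Coulomb gas and the grouping of charges by size and distance~\cite{fs81}, a complex shift of the field~\cite{ms}, and the vortex-ball construction~\cite{balls}. Let $m\le1$, $\gamma=\pi^2\beta/17$, and let $\ell$ be an integer. We assume that
\begin{equation}\label{hyp}
\ell_0\le\ell\le\e^{c\beta},\qquad \vartheta\equiv\sum_{\nu\in\Lambda\setminus\{0\}}\e^{-\gamma|\nu|^2/2}\le cK^{-4},
\end{equation}
with a sufficiently large absolute $\ell_0$ and a sufficiently small absolute $c$. In particular, $\beta$ is large.

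The operator $H=dd^*+m^2$ obeys $0<H\le17$. We can therefore write $Q(S)=\gamma\|S\|^2+\frac12(S,{\cal C}S)$, where
\begin{equation}\label{cov}
{\cal C}=4\pi^2\beta\Big(H^{-1}-\frac1{34}\Big)>0,\qquad {\cal C}^{-1}\le\frac{H+H^2/17}{4\pi^2\beta}.
\end{equation}
Let $\varphi$ be the Gaussian 2-form with covariance ${\cal C}$, and let $\mathbb E$ denote its average. Then $\e^{-Q(S)}=\e^{-\gamma\|S\|^2}\,\mathbb E\,\e^{i(S,\varphi)}$.

\medskip\noindent{\it Step 1. The core of a configuration.}
A large closed string can screen the open one without touching it, so the two must be treated together. Put $M=C_1K$, with a large absolute constant $C_1$ fixed in Step~2. The {\it core} $S_0$ of $S$ is the smallest union of connected components of $S$ that
\begin{itemize}
\item contains all components touching a cube of $J$, and
\item contains every component $q$ with $\dist(q,S_0)\le M|q|$.
\end{itemize}
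Then $dS_0=\mu J$. For a given core, the remainder of $S$ is an arbitrary family of mutually disconnected, closed, connected forms $q$ with $\dist(q,S_0)>M|q|$. We call such $q$ {\it allowed}. Let
$$\Xi(\varphi)=\sum_{dS=0}\e^{-\gamma\|S\|^2+i(S,\varphi)},$$
and let $\Xi_{S_0}$ be the same sum with allowed components only. Then
\begin{equation}\label{core}
{\cal Z}=\sum_{S_0}\e^{-\gamma\|S_0\|^2}\,\frac{\mathbb E\big[\e^{i(S_0,\varphi)}\,\Xi_{S_0}(\varphi)\big]}{\mathbb E\,\Xi(\varphi)}.
\end{equation}

A plaquette has at most 20 neighbours, so it belongs to at most $(20\e)^k$ connected sets of size $k$. By eq.~(\ref{hyp}), for every plaquette $p$,
\begin{equation}\label{kp}
\sum_{q:\ \dist(q,p)\le M|q|}\e^{-\gamma\|q\|^2/2+|q|}\le\sum_{k\ge1}C(Mk)^4(20\e^2\vartheta)^k\le1 .
\end{equation}
Here $q$ runs over all nonzero connected forms, closed or not.

Choose one root plaquette on each of the $2T$ cubes of $J$. A core is a forest, in which every component $q$ is attached either to a root or to a plaquette of an earlier component, at a distance of at most $M|q|$. Give each component the weight $\e^{-\gamma\|q\|^2/2}$. If the forests of depth at most $k$ on any one plaquette have total weight at most $\e$, then eq.~(\ref{kp}) gives the same bound for depth $k+1$. By induction,
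\begin{equation}\label{entropy}
\sum_{S_0}\e^{-\gamma\|S_0\|^2/2}\le\e^{2T}.
\end{equation}

\medskip\noindent{\it Step 2. Summation over the remaining closed strings.}
Suppose that a real 2-form $a$ satisfies, on every link $l$,
\begin{equation}\label{grad}
|d^*a(l)|\le\frac{6\pi\beta K}{\dist(l,S_0)}.
\end{equation}
We shall show that then, for all real $\varphi$,
\begin{equation}\label{ratio}
|\Xi_{S_0}(\varphi+ia)|\le\Xi(\varphi)\exp\Big\{|S_0|+\frac{\|d^*a\|^2}{\beta\ell}\Big\}.
\end{equation}
For an allowed $q$, the form $n_q$ of eq.~(\ref{fill}) is supported at a distance of at least $M|q|/2$ from $S_0$. Hence, for large enough $C_1$,
\begin{equation}\label{qa}
|(q,a)|=|(n_q,d^*a)|\le\frac{C\beta K}{M}\|q\|^2\le\frac\gamma4\|q\|^2 .
\end{equation}

We use the cluster expansion in the following form~\cite{kp}. Consider a hard-core gas with activities $z(q)$ and finite $\sum|z(q)|\e^{|q|}$. Suppose that, for each $q_*$, the sum of $|z(q)|\e^{|q|}$ over the $q$ incompatible with $q_*$ is at most $|q_*|$. Then the logarithm of the partition function is an absolutely convergent sum over clusters, and the clusters containing $q$ have total absolute weight at most $|z(q)|\e^{|q|}$. By eq.~(\ref{kp}), the hypothesis holds for $z(q)=\e^{-\gamma\|q\|^2/2}$. By eq.~(\ref{qa}), this dominates the activities in both $\Xi(\varphi)$ and $\Xi_{S_0}(\varphi+ia)$.

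For a cluster $X$, put $q_X=\sum_{q\in X}q$ and $\|X\|^2=\sum_{q\in X}\|q\|^2$, with multiplicities. Let $W_X$ be its real weight at $\varphi=0$. The symmetry $q\to-q$ gives
$$\ln\Xi(\varphi)=\sum_XW_X\cos(q_X,\varphi),\qquad
\ln|\Xi_{S_0}(\varphi+ia)|=\sum_{X\ {\rm allowed}}W_X\cos(q_X,\varphi)\cosh(q_X,a).$$
In particular, $\Xi(\varphi)>0$. Furthermore, for every plaquette $p$,
\begin{equation}\label{cl}
\sum|W_X|\,\e^{\gamma\|X\|^2/2}\le1,
\end{equation}
where the sum is over the clusters containing some $q$ with $\dist(q,p)\le M|q|$. The clusters that are not allowed therefore contribute at most $|S_0|$ to the difference of the two logarithms.

For an allowed cluster, eqs.~(\ref{fill}), (\ref{qa}) and $|q|\le2\|q\|^2$ imply
$$\cosh(q_X,a)-1\le C\,\e^{\gamma\|X\|^2/4}\,\|X\|^8\sum_{l:\ \dist(l,X)\le2\|X\|^2}|d^*a(l)|^2 .$$
Group the clusters by the integer part $k\ge1$ of $2\|X\|^2$, and apply eq.~(\ref{cl}) to the $O(k^4)$ plaquettes near $l$. The total coefficient of $|d^*a(l)|^2$ is then at most $C\sum_kk^8\e^{-\gamma k/8}$. By eq.~(\ref{hyp}) this is less than $1/(\beta\ell)$, which proves eq.~(\ref{ratio}).

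\medskip\noindent{\it Step 3. A shift adapted to the core.}
Take $T$ to be a multiple of $\ell$. Among the longitudinal sites $(x_0,x_1)$ with $1\le x_1\le R$, choose $(T/\ell)\lfloor R/\ell\rfloor$ disjoint $\ell\times\ell$ blocks $\kappa$. Since $S_0=\mu s+dn$, the flux of $S_0$ through the transverse slice over each of these sites is $\mu$.

Fix a block. Let ${\cal N}_\kappa\ge1$ be the number of plaquettes of $S_0$, of any orientation, whose centres lie over the convex hull of the block. Project these centres to the transverse plane and draw a disc of radius $2\ell$ around each. Let the discs grow about their centres according to $dr/dt=r$. Whenever two discs meet, including at $t=0$, replace them by one disc that contains both and whose radius is the sum of their radii. At time $t$ we have disjoint discs $B$ of total radius $2\ell{\cal N}_\kappa\e^t$. We stop at
$$t_\kappa=\max\{0,\,-\ln(2m\ell^2{\cal N}_\kappa)\}.$$

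The flux $\nu_B\in\Lambda$ of $S_0$ through a disc is the same in all slices of the block. Indeed, $dS_0=0$ inside the block, so the fluxes in neighbouring slices differ only by plaquettes next to the circle $\partial B$, and $S_0$ vanishes on those. Also, $\sum_B\nu_B=\mu$. Put $v_B=\nu_B\min\{1,K/|\nu_B|\}$, with $v_B=0$ if $\nu_B=0$. Then
$$|v_B|\le K,\qquad |v_B|^2\le\nu_B\cdot v_B,\qquad \tau(\nu_B)\le\nu_B\cdot v_B .$$
Define
\begin{equation}\label{I}
h_\kappa(y)=2\pi\beta\int_0^{t_\kappa}dt\sum_Bv_B{\bf 1}_B(y),\qquad
I_\kappa=\int_0^{t_\kappa}dt\sum_B\nu_B\cdot v_B\ge\tau(\mu)\,t_\kappa ,
\end{equation}
where the inequality is the subadditivity of $\tau$.

The function $h_\kappa$ is Lipschitz and is constant on each initial disc. Its gradient is supported on the disjoint annuli swept by the circles, and $|\nabla h_\kappa|=2\pi\beta|v_B|/r$ on a circle of radius $r$. Consequently,
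\begin{equation}\label{h}
\int|\nabla h_\kappa|^2\le8\pi^3\beta^2I_\kappa,\qquad m^2\int|h_\kappa|^2\le\frac{2\pi^3\beta^2I_\kappa}{\ell^2}.
\end{equation}
For the second bound we used the Minkowski and Schwarz inequalities in $t$, and the fact that the final total radius is $1/(m\ell)$ if $t_\kappa>0$.

On a $(23)$-plaquette over the block $\kappa$, let $a$ be the average of $h_\kappa$ over the transverse $\ell\times\ell$ square centred on that plaquette. On all other plaquettes let $a=0$. With $I=\ell^2\sum_\kappa I_\kappa$, we have
\begin{equation}\label{a}
(S_0,a)=2\pi\beta I,\quad \|d^*a\|^2\le8\pi^3\beta^2I,\quad m^2\|a\|^2\le\frac{C\beta^2I}{\ell^2},\quad \|dd^*a\|^2\le\frac{C\beta^2I}{\ell}.
\end{equation}
The first relation holds because, for a plaquette of $S_0$, the averaging square lies inside an initial disc. The next two follow from eq.~(\ref{h}) and Jensen's inequality, since $d^*a$ contains only transverse differences. The last one has three contributions, which we compare with the bound on $\|d^*a\|^2$:
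\begin{itemize}
\item A second transverse difference can be moved onto the averaging kernel, which gives a factor $C/\ell^2$.
\item Longitudinal differences occur only on the $4\ell$ links that leave a block of $\ell^2$ sites, which gives a factor $C/\ell$.
\item At the transverse boundary of the box, a first difference remains. It is summed along lines only, and the averaging gives a factor $C/\ell$.
\end{itemize}

It remains to check eq.~(\ref{grad}). The value $d^*a(l)$ is an average of a component of $\nabla h_\kappa$ over points within distance $\ell$ of the projection of $l$. If the gradient is nonzero at such a point, the point lies on a circle of radius $r\ge2\ell$ that encloses the projection of a plaquette of $S_0$ over the same block. Hence $\dist(l,S_0)\le3r$, and eq.~(\ref{grad}) follows from $|\nabla h_\kappa|\le2\pi\beta K/r$.

\medskip\noindent{\it Step 4. The area law.}
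In each term of eq.~(\ref{core}), shift $\varphi\to\varphi+ia$, with the $a$ constructed for that core. This is legitimate because $\Xi_{S_0}$ is entire and is bounded for bounded ${\rm Im}\,\varphi$. By eqs.~(\ref{cov}), (\ref{ratio}) and (\ref{a}), the modulus of the ratio in eq.~(\ref{core}) is at most
$$\exp\Big\{-(S_0,a)+\frac12(a,{\cal C}^{-1}a)+\frac{\|d^*a\|^2}{\beta\ell}+|S_0|\Big\}\le\exp\Big\{-\pi\beta\Big(1-\frac C\ell\Big)I+|S_0|\Big\}.$$
We reserve one half of $\gamma\|S_0\|^2$ for eq.~(\ref{entropy}). The other half obeys
$$\frac\gamma2\|S_0\|^2-|S_0|\ge\frac\gamma8|S_0|\ge\frac{\pi\beta}{44}\sum_\kappa{\cal N}_\kappa .$$
This pays for the term $-\ln{\cal N}_\kappa$ in $t_\kappa$, because $\ln{\cal N}_\kappa\le\ln Y+{\cal N}_\kappa/Y$ with $Y=44\ell^2\tau(\mu)$. Using eq.~(\ref{I}) and summing over the cores, we obtain, uniformly in $L$,
\begin{equation}\label{lower}
V_0(R)\ge\ell\lfloor R/\ell\rfloor\,\pi\beta\,\tau(\mu)\Big(1-\frac C\ell\Big)\ln\frac{1}{88\,m\,\ell^4\tau(\mu)}-2 .
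\end{equation}

\section{The string tension and its $N$-dependence.}

For a fixed group, the assumptions~(\ref{hyp}) hold at large $\beta$. For $SU(N)$ they would fail as $N\to\infty$, since the number of light closed strings grows with $N$. Let us remove this restriction.

The weights of $SU(N)$ are the traceless projections of vectors of $\mathbb Z^N$. They satisfy $N|\nu|^2=\sum_{i<i'}(\nu_i-\nu_{i'})^2$, where the subscripts now label colours. The differences are integers, so $|\nu|^2\ge\frac1N\sum_{i<i'}|\nu_i-\nu_{i'}|$, with equality for the fundamental weights. The right-hand side is a Weyl-invariant norm, additive on the dominant chamber. Therefore
\begin{equation}\label{tauN}
\tau(\mu)=\frac1N\sum_{i<i'}|\mu_i-\mu_{i'}|=\sum_{k=1}^{N-1}\mu^{(k)}\,\frac{k(N-k)}{N},
\end{equation}
where $\mu^{(k)}$ are the Dynkin labels of the dominant weight in the Weyl orbit of $\mu$.

For $SU(n)$, the Schwarz inequality allows us to take $K=\sqrt n$. Every weight is the projection of some $x\in\mathbb Z^n$ whose mean lies in $[-\frac12,\frac12]$, and then $|\nu|^2\ge|x|^2/4$. Thus
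$$\vartheta\le\Big(\sum_{k\in\mathbb Z}\e^{-\gamma k^2/8}\Big)^n-1 .$$
After decreasing $c$ in the first condition of~(\ref{hyp}), the second one holds for all $n<2\ell$.

If $N\ge2\ell$, divide the colours into $P\le N/\ell$ groups whose sizes lie in $[\ell,2\ell)$. Project $\Lambda$ onto the traceless vectors of each group, and also onto the orthogonal complement of these subspaces. The first $P$ projections are the weight lattices of the groups, and the last one is a lattice too. The orthogonal sum of all the projections contains $\Lambda$, and ${\cal Z}$ factorizes over it. By (a) and $f\le1$,
\begin{equation}\label{groups}
V_0^{SU(N)}\ge\sum_{h=1}^PV_0^{(h)},
\end{equation}
where $V_0^{(h)}$ is the potential of the projected weight $\mu_{(h)}$, at the same $\beta$ and $m$.

By eq.~(\ref{tauN}), the average of $\sum_h\tau(\mu_{(h)})$ over all permutations of the colours is
$$\frac{N-P}{N-1}\,\tau(\mu)\ge\Big(1-\frac1\ell\Big)\tau(\mu).$$
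Some division is at least as good as this average. Also, $\tau(\mu_{(h)})\le\ell\,[\mu]$, where $[\mu]=\max_\alpha|\alpha^\vee\cdot\mu|$. Applying eq.~(\ref{lower}) to each group with $\mu_{(h)}\ne0$, we find, for all $N$,
$$\sigma_\mu\ge\pi\beta\,\tau(\mu)\Big(1-\frac C\ell\Big)\ln\frac1{88\,m\,\ell^5[\mu]}.$$
(If the logarithm is negative, this follows from $\sigma_\mu\ge0$.) For any other fixed group we use eq.~(\ref{lower}) directly, with $\tau(\mu)\le{\rm const}\cdot[\mu]$.

Finally, let $\ell$ be the integer part of $\min\{\e^{c\beta},\ell_0\ln\frac1m\}$. Together with eqs.~(\ref{theta}) and (\ref{upper}), this proves our main result.

\medskip\noindent{\it There are positive constants $\beta_0,c,C$ such that, for all $\beta\ge\beta_0$, all $0<m\le\e^{-2}$, all nonzero weights $\mu$ and all $\Theta$,}
\begin{equation}\label{main}
\boxed{\ \big(1-\e^{-c\beta}\big)\ln\frac1m-C\ln\Big([\mu]\ln\frac1m\Big)\ \le\ \frac{\sigma_\mu}{\pi\beta\,\tau(\mu)}\ \le\ \big(1-\e^{-4\pi^2\beta}\big)\ln\frac1m+C.\ }
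\end{equation}
{\it The constants depend only on the group, and are the same for all $SU(N)$.}
\medskip

For a fundamental quark of $SU(N)$, $\pi\beta\tau=2\pi(N-1)\eta^2$. The lower bound therefore shows that eq.~(\ref{old}) survives the summation over all world sheets, up to a relative error $\e^{-c\beta}$ as $m\to0$. The upper bound shows that eq.~(\ref{old}) is not exact even to logarithmic accuracy: closed strings reduce its coefficient by a fraction of at least $\e^{-4\pi^2\beta}$. Thus the exponential form of the error cannot be improved. The exact renormalized coefficient is not determined here.

For $k$-strings, $[\omega_k]=1$, and eq.~(\ref{main}) gives
$$\frac{\sigma_k}{\sigma_1}=\frac{k(N-k)}{N-1}\Big[1+O\big(\e^{-c\beta}\big)+O\Big(\frac{\ln\ln(1/m)}{\ln(1/m)}\Big)\Big]$$
at small $m$, uniformly in $N$ and $k$. This proves the Casimir law of ref.~\cite{ade} in the quantum theory, with a bound on all corrections due to closed strings. For other weights, the factor $|\mu|^2$ of a single sheet is wrong at leading order. For instance, $\tau(k\omega_1)$ is linear in $k$, and a root has $\tau=2(N-1)/N$ rather than 2. The rule~(\ref{tauN}) is the flux counting found classically at the Bogomol'nyi point in ref.~\cite{koma}.

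By eq.~(\ref{main}), the fundamental tension stays between two positive $N$-independent bounds if $\beta$ is large, $m$ is small, and both are held fixed. This means that $\eta^2\propto1/N$ with $g_m$ fixed. Refs.~\cite{A,ade} take instead $g_m^2\propto N$, in order to keep the 't~Hooft coupling finite. Let us show that the theory~(\ref{Z}) then ceases to confine.

Restrict the fluxes to $\mathbb Z\mu$ and use $Q(S)\le4\pi^2\|S\|^2/g_m^2$. By (a) and (b),
$${\cal Z}\ge\sum_{dk=J}\e^{-\|k\|^2/2\tilde\beta}\Big/\sum_{dk=0}\e^{-\|k\|^2/2\tilde\beta},\qquad\tilde\beta=\frac{g_m^2}{8\pi^2|\mu|^2},$$
where $k$ runs over integer 2-forms. The right-hand side is the correlator of two Polyakov loops in the compact Villain $U(1)$ gauge theory on the dual lattice, with inverse coupling $\tilde\beta$ and free spatial boundary. Hence $V_0\le\tilde V$, where $\tilde V$ is the static potential of that theory.

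At $T=\infty$, an $R\times T_0$ Wilson loop of the $U(1)$ theory is the expectation of the $T_0$-th power of the normalized transfer matrix in a unit vector of the charged sector. It is therefore at most $\e^{-\tilde VT_0}$. By (a), it is at least the same loop in a finite four-dimensional box with free boundary. For $\tilde\beta$ above an absolute constant, the infinite-volume limit of the latter obeys the perimeter law, that is, it is at least $\e^{-c(\tilde\beta)(R+T_0)}$~\cite{guth}. Letting $L\to\infty$ and then $T_0\to\infty$, we get $\limsup_L\tilde V(R)\le c(\tilde\beta)$ for all $R$. With eq.~(\ref{theta}), it follows that there is an absolute constant $g_*$ such that
\begin{equation}
\sigma_\mu=0\qquad\mbox{for all $\beta$ and $\Theta$, whenever }\ g_m^2\ge g_*^2|\mu|^2 .
\end{equation}
Since $|\omega_k|^2<k$, the scaling $g_m^2\propto N$ deconfines every fixed $k$-string at large $N$, however $\eta$ is adjusted. In the regularized theory, a nonzero tension for these strings at large $N$ requires the magnetic coupling to stay bounded.

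\end{document}
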